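# Blaschke products and minimal sections of the unit balls of $\ell_p^n$, $0<p<2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We say that a two-dimensional subspace of $\mathbb R^n$ is regular if, up to permutations and changes of sign of the coordinates, it is spanned by the vectors $(\cos\frac{\pi j}n)_{j=1}^n$ and $(\sin\frac{\pi j}n)_{j=1}^n$. We prove that, for every $0<p<2$ and $n\ge3$, the two-dimensional central sections of the unit ball of $\ell_p^n$ of minimal area are exactly the sections by regular planes. We also prove that the minimal sections of codimension two are exactly those orthogonal to regular planes, in every dimension if $0<p\le1$, and in all sufficiently large dimensions if $1<p<2$. The main tool is a sharp inequality for Poisson kernels composed with Blaschke products.

## 1. Introduction

For $p>0$, let $B_p^n=\{x\in\mathbb R^n:\sum|x_j|^p\le1\}$. For $n\ge3$, denote by $E_n$ the plane spanned by the vectors
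$$\Big(\cos\frac{\pi j}n\Big)_{j=1}^n,\qquad \Big(\sin\frac{\pi j}n\Big)_{j=1}^n .$$
We call a plane *regular* if it is obtained from $E_n$ by permuting the coordinates and changing their signs.

Meyer and Pajor [14] showed that, for $1\le p<2$, the largest $k$-dimensional central sections of $B_p^n$ are the coordinate ones. This was extended to $p<1$ by Barthe and Caetano (see the survey [15]). Meyer and Pajor also found the smallest hyperplane section of $B_1^n$. Koldobsky [12, Theorem 5] applied his Fourier transform formula for sections, which comes from the inversion of the Blaschke-Levy representation, to prove that for every $0<p<2$ the smallest hyperplane section is orthogonal to $(1,\dots,1)$. That theorem is our starting point. (For the later development of the inversion formulae see [16].)

A probabilistic proof of Koldobsky's theorem was given in [10], and a stability version in [7]. Recent progress on hyperplane sections with $p>2$ is in [5], and on sections of the cube in [13]. Much less is known about the minimal $k$-dimensional sections when $0<p<2$ and $2\le k\le n-2$, a problem stated in [7]. As far as we know, the only case settled so far is $p=1$, $k=2$. There Nazarov [7, Theorem 1] proved that the minimum is given by regular planes. His proof cuts the section, which is a polygon, into triangles.

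In this paper we solve the problem for $k=2$ and all $0<p<2$. In Section 4 we show that, for every plane $E$,
$$\mathrm{Vol}_2(B_p^n\cap E)\ge \mathrm{Vol}_2(B_p^n\cap E_n).\tag{1}$$
In Sections 5 and 6 we pass from Koldobsky's codimension one to codimension two, and prove that
$$\mathrm{Vol}_{n-2}(B_p^n\cap E^\perp)\ge \mathrm{Vol}_{n-2}(B_p^n\cap E_n^\perp)\tag{2}$$
for all $n\ge3$ if $0<p\le1$, and for $n\le4$ and $n\ge n_0(p)$ if $1<p<2$. In all these cases equality holds only for regular $E$. We expect (2) to be true also for $1<p<2$ and $5\le n<n_0(p)$, but we have not proved this. The dimensions $3\le k\le n-3$ remain open.

Both volumes are integrals of convex functions of potentials generated by $n$ weighted points on the circle (Section 2). We compare such a potential with the potential of the roots of unity, transplanted by a Blaschke product. This product preserves Lebesgue measure, and so convexity reduces the problem to a bilinear inequality, which we prove in Section 3.

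The correspondence between measures and Blaschke products that we use goes back to Clark [8]. The optimality of equally spaced points for the *minimum* of a potential was studied in [1, 11]. Blaschke products and convex functionals also appear in Bezrukov's work [2] on Chui's problem. Our Lemma 4 is in the spirit of the linear programming bounds for energy [9].

## 2. Connection between sections and systems of points on the circle

We denote by $m$ the normalized Lebesgue measure on the unit circle $\mathbb T$, and put $\omega=e^{2\pi i/n}$. Let $u,v$ be an orthonormal basis of a plane $E\subset\mathbb R^n$. Define $a_j\ge0$ and $z_j\in\mathbb T$ by
$$(u_j+iv_j)^2=-2a_jz_j/n,$$
where $z_j$ is arbitrary if $a_j=0$. Then $\sum a_j=n$. We say that a system $(a_j,z_j)$ is *regular* if all $a_j=1$ and the $z_j$ are the vertices of a regular $n$-gon. This happens if and only if $E$ is regular.

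As in [12], let $\gamma_p$ be the Fourier transform of $\exp(-|x|^p)$, $0<p<2$. Put
$$f(t)=\log\big(\gamma_p(\sqrt t)/\gamma_p(0)\big).$$
Recall that $\gamma_p>0$ and that $x^{1+p}\gamma_p(x)$ has a finite positive limit at infinity. Writing $\exp(-|x|^p)$ as a mixture of Gaussians, as in [12, Lemma 7], one gets
$$e^{f(t)}=\mathbb Ee^{-tY}.\tag{3}$$
Here $Y>0$ has a density proportional to $y^{-3/2}\sigma(1/(4y))$, and $\sigma$ is the density of the positive $p/2$-stable law.

**Lemma 1.** *For every plane $E$,*
$$\mathrm{Vol}_2(B_p^n\cap E)=2\pi n\int_{\mathbb T}\Big(\sum_ja_j^{p/2}|w-z_j|^p\Big)^{-2/p}dm(w),\tag{4}$$
$$\mathrm{Vol}_{n-2}(B_p^n\cap E^\perp)=\frac{n\gamma_p(0)^n}{2\pi\,\Gamma(1+\frac{n-2}p)}\int_0^\infty\!\!\int_{\mathbb T}\exp\Big(\sum_jf(\beta a_j|w-z_j|^2)\Big)dm(w)\,d\beta.\tag{5}$$

*Proof.* If $x=R(u\cos\theta+v\sin\theta)$, $w=e^{2i\theta}$ and $\beta=R^2/(2n)$, then $x_j^2=\beta a_j|w-z_j|^2$. So (4) is the formula for area in polar coordinates.

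The marginal of $\exp(-\|x\|_p^p)$ on $E$ is continuous, and its Fourier transform is the integrable function $\prod\gamma_p(x_j)$, $x\in E$. Therefore
$$\Gamma\Big(1+\frac{n-2}p\Big)\mathrm{Vol}_{n-2}(B_p^n\cap E^\perp)=\int_{E^\perp}e^{-\|x\|_p^p}dx=\frac1{4\pi^2}\int_E\prod_j\gamma_p(x_j)\,dx,$$
and polar coordinates give (5). ∎

Let $P_r(w)=(1-r^2)/|1-rw|^2$ be the Poisson kernel. Throughout the paper, the numbers $b\ge0$, $r\in[0,1)$ and $\kappa$ are related by
$$b=\frac r{(1-r)^2},\qquad \kappa=\frac{1-r}{1+r}=(1+4b)^{-1/2}.$$
For $w,z\in\mathbb T$ we then have
$$1+b|w-z|^2=\frac{|1-rw\bar z|^2}{(1-r)^2}=\frac1{\kappa P_r(w\bar z)}.\tag{6}$$

**Lemma 2.** *Let $S$ be analytic in $\mathbb C\setminus(-\infty,0]$, positive and bounded on $(0,\infty)$, and let $\operatorname{Im}S\le0$ in the upper half-plane. Then there is a finite positive measure $\lambda$ on $[0,1)$ such that*
$$S(|1-w|^2)=\int P_\rho(w)\,d\lambda(\rho),\qquad w\in\mathbb T.$$

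*Proof.* By the classical description of Stieltjes functions [17, Chapter 7], $S(t)=c+\int_{[0,\infty)}(s+t)^{-1}d\tau(s)$ with $c\ge0$ and $\tau\ge0$. Since $S$ is bounded, $\tau\{0\}=0$. Now use (6) and $P_0=1$. ∎

## 3. An inequality for Blaschke products

Let $\mu$ be a probability measure on $\mathbb T$ supported by at most $n$ points. Put
$$h(z)=\int\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta),\qquad \varphi=\frac{h-1}{h+1}.$$
The real part of $h$ is positive in the disc and vanishes on $\mathbb T$ outside the atoms of $\mu$. Hence $\varphi$ is a finite Blaschke product, and $\varphi(0)=0$. Since $\int\varphi^kdm=0$ for $k\ge1$, the map $\varphi:\mathbb T\to\mathbb T$ preserves $m$. At every atom $\zeta$,
$$\varphi(\zeta)=1,\qquad \zeta\varphi'(\zeta)=1/\mu\{\zeta\}.$$
The uniform measure on the $n$-th roots of unity corresponds to $\varphi(z)=z^n$.

Fix $\rho\in[0,1)$ and put
$$G(z)=\frac{\varphi(z)}{1-\rho\varphi(z)}=\sum_{k\ge1}g_kz^k,\qquad G_0(z)=\frac{z^n}{1-\rho z^n}.$$
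On the circle, $P_\rho(\varphi)=1+2\rho\operatorname{Re}G$.

**Lemma 3.** *If $L_1\ge\dots\ge L_K\ge0$, then*
$$\sum_{k=1}^KL_k\int\operatorname{Re}(g_k\zeta^k)\,d\mu(\zeta)\ge\frac{1+\rho}2\sum_{k=1}^KL_k|g_k|^2.$$

*Proof.* By Abel summation we may assume that all $L_k=1$. With $\mu_k=\int\bar\zeta^kd\mu$ we have
$$\sum_{k\ge1}\mu_kz^k=\frac\varphi{1-\varphi}=\frac{1+\rho}2\,G+\frac{1-\rho}2\,hG.$$
Let $Q=\sum_{k\le K}g_kz^k$. The Taylor coefficients of $hG$ and $hQ$ agree up to the order $K$. Therefore
$$\operatorname{Re}\sum_{k\le K}\mu_k\bar g_k=\frac{1+\rho}2\sum_{k\le K}|g_k|^2+\frac{1-\rho}2\int|Q|^2d\mu.\qquad∎$$

For $0<x<1$, define $V_l=V_l(x)$ and $\ell_k(x)$, $1\le k\le n-2$, by
$$\sum_{l\ge0}V_lw^l=\frac1{(1-w)^2(1-xw)(1-w/x)},\qquad \ell_k(x)=\frac{x^{n-2}(1-x)^2(1-x^2)}{(1-\rho x^n)^2}\,V_{n-2-k}.$$
The $V_l$ are positive and increasing, so $\ell_1>\dots>\ell_{n-2}>0$.

**Lemma 4.** *For every atom $\zeta$ of $\mu$ and every $0<x<1$,*
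$$\operatorname{Re}G(x\zeta)\ge G_0(x)+\sum_{k=1}^{n-2}\ell_k(x)\operatorname{Re}(g_k\zeta^k)+\frac{x^{n-1}(1-x^2)}{2(1-\rho x^n)^2}\Big(n-\frac1{\mu\{\zeta\}}\Big),$$
*with equality only if $\varphi(\zeta z)\equiv z^n$.*

*Proof.* After a rotation, $\zeta=1$. Put $\Delta=G-G_0$ and $d=\varphi'(1)=1/\mu\{1\}$. Then $\Delta(1)=0$ and $\Delta'(1)=(d-n)/(1-\rho)^2$.

The functions
$$\frac{\varphi-\rho}{1-\rho\varphi}=-\rho+(1-\rho^2)G,\qquad \frac{w^n-\rho}{1-\rho w^n}=-\rho+(1-\rho^2)G_0$$
are unimodular on $\mathbb T$. For unimodular numbers, $|\xi-\xi_0|^2=-2\operatorname{Re}((\xi-\xi_0)/\xi_0)$. Hence, on $\mathbb T$,
$$(1-\rho^2)|w^n-\rho|^2|\Delta|^2=-2\operatorname{Re}\big(\Delta\,(1-\rho w^n)^2w^{-n}\big).$$
Divide this by $2|1-w|^2|1-xw|^2=-2w^{-2}(1-w)^2(1-xw)(w-x)$ and integrate:
$$J:=\frac{1-\rho^2}2\int\frac{|w^n-\rho|^2|\Delta|^2}{|1-w|^2|1-xw|^2}\,dm=\operatorname{Re}\ \mathrm{p.v.}\,\frac1{2\pi i}\oint_{\mathbb T}\frac{\Delta(w)(1-\rho w^n)^2\,dw}{w^{n-1}(1-w)^2(1-xw)(w-x)}.$$
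The last integrand has poles in the closed disc only at $x$, $0$ and $1$. The pole at $1$ is at most simple and contributes half of its residue. The terms of order $w^n$ do not affect the residue at $0$. Thus
$$J=\frac{(1-\rho x^n)^2\operatorname{Re}\Delta(x)}{x^{n-1}(1-x)^2(1-x^2)}-\frac1x\sum_{k=1}^{n-2}V_{n-2-k}\operatorname{Re}g_k+\frac{d-n}{2(1-x)^2}.$$
It remains to note that $J\ge0$, and that $J=0$ only if $\Delta\equiv0$. ∎

**Theorem 1.** *Let $\mu$ be a probability measure on $\mathbb T$ supported by at most $n$ points, and let $0<r,\rho<1$. Then*
$$\iint P_r(w\bar\zeta)P_\rho(\varphi(w))\,dm(w)\,d\mu(\zeta)\ge\int P_r(w)P_\rho(w^n)\,dm(w),$$
*with equality only if $\mu$ is the uniform measure on the vertices of a regular $n$-gon.*

*Proof.* The two sides are equal to $1+2\rho\int\operatorname{Re}G(r\zeta)\,d\mu$ and $1+2\rho G_0(r)$, respectively. Integrate the inequality of Lemma 4 with respect to $\mu$. The sum over $k$ becomes non-negative by Lemma 3. So does the last term, because $\int d\mu(\zeta)/\mu\{\zeta\}$ is the number of atoms. Equality forces $\varphi(\zeta z)\equiv z^n$ for an atom $\zeta$. ∎

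## 4. Two-dimensional sections

We use the formula
$$t^{p/2}=C_p\int_0^\infty\Big(1-\frac1{1+bt}\Big)b^{-1-p/2}db,\qquad C_p>0.\tag{7}$$
Define $\Phi$ on $[0,4]$ by
$$\Phi(|1-w^n|^2)=\frac1n\sum_j|w-\omega^j|^p,\qquad w\in\mathbb T.$$

**Lemma 5.** *For $0<p<2$ and $n\ge3$, the function $W(w)=\Phi(|1-w|^2)^{-1-2/p}$ has the form $\int P_\rho(w)\,d\lambda(\rho)$, where $\lambda$ is a finite positive measure on $[0,1)$ which is not concentrated at $0$.*

*Proof.* By (6), (7) and the identity $\frac1n\sum_jP_r(w\omega^{-j})=P_{r^n}(w^n)$,
$$\Phi(t)=\Phi(0)+\int_0^\infty\frac t{s+t}\,d\tau(s),$$
where $\Phi(0)>0$ and $\tau$ is a non-zero positive measure. Thus $\Phi$ is not constant, extends analytically to $\mathbb C\setminus(-\infty,0]$, and maps the upper half-plane into itself.

We claim that $0\le\arg\Phi\le\pi p/(2n)$ in the upper half-plane. Since $\arg\Phi$ is a bounded harmonic function vanishing on $(0,\infty)$, it is enough to check its boundary values on the negative axis.

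The map $t=4\sin^2n\theta$ takes the half-strip $0<\operatorname{Re}\theta<\pi/(2n)$, $\operatorname{Im}\theta>0$ onto the upper half-plane. The negative axis corresponds to $\theta=iy$, $y>0$. By analytic continuation,
$$n\Phi(4\sin^2n\theta)=\sum_{j=0}^{n-1}\big(2\sin(\theta+\pi j/n)\big)^p.$$
Put $\theta=iy$, write $2\sin\vartheta=ie^{-i\vartheta}(1-e^{2i\vartheta})$, expand by the binomial formula, and sum over $j$. The result is
$$e^{py}\sin\frac{\pi p}2\,\sum_{k\ge0}d_kq^k(\cot\alpha_k+i),\qquad d_k=(-1)^k\binom pk,\quad q=e^{-2y},\quad\alpha_k=\frac{(p-2k)\pi}{2n}.$$
Its imaginary part is positive, since $\sum d_kq^k=(1-q)^p$. So its argument is at most $\alpha_0$ provided that
$$\sum_{k\ge1}d_kq^ke_k\le0,\qquad\text{where } e_k=\cot\alpha_0-\cot\alpha_k.$$

Among the representatives of the $\alpha_k$ modulo $\pi$ in $(0,\pi)$, that of $\alpha_0$ is the smallest and that of $\alpha_1$ is the largest. Hence $0\le e_k\le e_1$. If $p\le1$, then $d_k\le0$ for all $k\ge1$. If $p>1$, then $d_1=-p$, and the numbers $d_2,d_3,\dots$ are positive with sum $p-1$, so the series is at most $-e_1q$. This proves the claim.

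Finally, $(1+2/p)\pi p/(2n)<\pi$, and Lemma 2 applies to the non-constant function $S=\Phi^{-1-2/p}$. ∎

**Theorem 2.** *Let $0<p<2$ and $n\ge3$. For every two-dimensional subspace $E$ of $\mathbb R^n$,*
$$\mathrm{Vol}_2(B_p^n\cap E)\ge\frac n4\int_0^{2\pi}\Big(\sum_{j=1}^n\Big|\sin\Big(\theta+\frac{\pi j}n\Big)\Big|^p\Big)^{-2/p}d\theta=\mathrm{Vol}_2(B_p^n\cap E_n),$$
*with equality if and only if $E$ is regular.*

*Proof.* Put $A=\sum a_j^{p/2}$. Then $A\le n$, with equality only if all $a_j=1$. Let
$$\mu=\frac1A\sum_ja_j^{p/2}\delta_{z_j},\qquad U(w)=\int|w-\zeta|^pd\mu(\zeta),\qquad U_*(w)=\Phi(|1-\varphi(w)|^2),$$
where $\varphi$ corresponds to $\mu$. By (4), and because $\varphi$ preserves $m$, the areas of the sections by $E$ and $E_n$ are
$$2\pi nA^{-2/p}\int U^{-2/p}dm\qquad\text{and}\qquad 2\pi n\cdot n^{-2/p}\int U_*^{-2/p}dm.$$

By (6), (7), Lemma 5 and Theorem 1,
$$\int U\,W(\varphi)\,dm\le\int|w-1|^pW(w^n)\,dm=\int U_*W(\varphi)\,dm.$$
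The inequality is strict unless $\mu$ is uniform on a regular $n$-gon. On the other hand, by convexity,
$$U^{-2/p}\ge U_*^{-2/p}-\tfrac2p\,W(\varphi)\,(U-U_*).$$
Integrating, we get $\int U^{-2/p}dm\ge\int U_*^{-2/p}dm$. The theorem follows, together with the case of equality. ∎

**Remark 1.** For $p=1$ the bound equals $n^2\sin^3\frac\pi{2n}/\cos\frac\pi{2n}$, which is Nazarov's theorem.

**Remark 2.** If $n=3$ or $n=4$, then (2) and its equality case hold for all $0<p<2$. Indeed, $E_3^\perp$ is spanned by $(1,-1,1)$, and Hölder's inequality applies. The plane $E_4^\perp$ is obtained from $E_4$ by changing the signs of the odd coordinates, and Theorem 2 applies.

## 5. Sections of codimension two for $0<p\le1$

In (5) the weights $a_j$ are inside the function $f$, so they cannot be absorbed into $\mu$. Instead we take
$$\mu=\frac1n\sum_j\delta_{z_j}$$
and control the weights with the quadratic term of Lemma 3. In this section $n\ge5$.

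First we need a representation of $f$. A positive function $s$ on $(0,\infty)$ is called hyperbolically completely monotone if $s(uv)s(u/v)$ is a completely monotone function of $v+1/v$ for every $u>0$. Bosch and Simon [4] proved that the positive $\alpha$-stable density has this property if and only if $\alpha\le1/2$. The property is clearly preserved by passing to $y^{-3/2}s(1/(4y))$.

By Bondesson's theorem [3, Theorem 5.1.2], the Laplace transform of a probability density with this property has the form $\exp(-ct-\int\log(1+bt)\,d\nu(b))$, where $c\ge0$ and $\nu$ is a positive measure. Since $-f(t)/\log t\to(1+p)/2$ as $t\to\infty$, formula (3) shows that, for $0<p\le1$,
$$f(t)=-\int_0^\infty\log(1+bt)\,d\nu(b),\qquad 0<\nu(0,\infty)\le1.\tag{8}$$

For fixed $\rho\in[0,1)$, put $\psi(b)=-2\log(1-r)$ and
$$\psi_j(b)=\int\log(1+b|w-z_j|^2)P_\rho(\varphi(w))\,dm,\qquad \psi_0(b)=\int\log(1+b|w-1|^2)P_\rho(w^n)\,dm.$$
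Expanding the logarithm of (6) in a Fourier series, we get
$$\psi_j(b)=\psi(b)-2\rho\int_0^r\operatorname{Re}G(xz_j)\frac{dx}x,\qquad \psi_0(b)=\psi(b)-2\rho\int_0^rG_0(x)\frac{dx}x.\tag{9}$$
For $0\le a\le2$ and $b>0$, let $r_a$ be the value of $r$ corresponding to $ab$, and put
$$X(a,b)=\sum_{k\ge1}\frac{(r^k-r_a^k)^2}{kr^k},\qquad D(a,b)=\psi(b)+(a-1)b\psi'(b)-\psi(ab).$$

**Lemma 6.** *For any $a_1,\dots,a_n\in[0,2]$ and $b>0$,*
$$\sum_j\psi_j(a_jb)\le\sum_j\Big(\psi_0(a_jb)+\frac\rho{1+\rho}X(a_j,b)\Big).$$

*Proof.* Let $L_k(b)=\int_0^r\ell_k(x)\,dx/x$. Since $\mu\{z_j\}\ge1/n$, Lemma 4 and (9) give
$$\psi_j(a_jb)\le\psi_0(a_jb)-2\rho\sum_{k=1}^{n-2}L_k(a_jb)\operatorname{Re}(g_kz_j^k).$$
Also,
$$-L_k(a_jb)\operatorname{Re}(g_kz_j^k)\le-L_k(b)\operatorname{Re}(g_kz_j^k)+\frac{1+\rho}2L_k(b)|g_k|^2+\frac{(L_k(b)-L_k(a_jb))^2}{2(1+\rho)L_k(b)}.$$
After summation over $j$ and $k$, the first two terms on the right have a non-positive sum by Lemma 3. It remains to prove that
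$$\frac{(L_k(b)-L_k(ab))^2}{L_k(b)}\le\frac{(r^k-r_a^k)^2}{kr^k}.\tag{10}$$

Partial fractions give
$$V_{N-2}=\frac x{(1-x)^2}\Big(\frac{x^{-N}-x^N}{x^{-1}-x}-N\Big).$$
Hence, with $N=n-k\ge2$ and $x=e^{-s}$,
$$\frac{\ell_k(x)}{x^k}=\Big(\frac{1-x^N}{1-\rho x^n}\Big)^2\,\frac{\sinh Ns-N\sinh s}{\cosh Ns-1}.$$
Both factors tend to $1$ as $x\to0$, and both decrease in $x$. For the first factor this follows from
$$\frac{Nx^N}{1-x^N}\ge\frac{nx^n}{1-x^n}\ge \frac{n\rho x^n}{1-\rho x^n}.$$
For the second, apply the monotone form of l'Hôpital's rule twice at $s=0$. The quotient of the second derivatives is $\tanh Ns\,\big(1-\frac{\sinh s}{N\sinh Ns}\big)$, which increases in $s$.

It follows that $L_k(b)/r^k$ decreases in $r$ and is at most $1/k$. Since $L_k$ itself increases, the ratio $L_k(ab)/L_k(b)$ lies between $1$ and $(r_a/r)^k$. This gives (10). ∎

**Lemma 7.** *Let $n\ge5$ and $\eta=|1-\sqrt a|$.*

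*(i) The function $\psi_0-\frac34\psi$ is concave, and $b\psi_0'(b)\ge b\psi'(b)-r^2/5$.*

*(ii) If $0\le a\le1$, then $X\le D/2+\eta^2$ and $D\ge2r^2\eta^2$.*

*(iii) If $1\le a\le2$, then $X\le1.21\,\eta^2$ and $D\ge1.7\,r^2\eta^2$.*

*Proof.* (i) We have $b\frac d{db}=\kappa r\frac d{dr}$. Therefore
$$b\psi'=\frac{2r}{1+r},\qquad -b^2\psi''=\frac{2r^2(3+r)}{(1+r)^3}\ge r^2(2-r).$$
The last inequality is equivalent to $(1-r)(4+r-2r^2-r^3)\ge0$. By (9), $b\psi_0'=b\psi'-2v$, where
$$v=\frac{\kappa\rho r^n}{1-\rho r^n}\le\frac{r^5}{(1+r)(1+r+\dots+r^4)}\le\frac{r^2}{10}.$$
This proves the second statement. Next,
$$bv'=v\Big(-\frac{2b}{1+4b}+\frac{n\kappa}{1-\rho r^n}\Big)\ge-\frac v2+5v^2.$$
Since $3v-10v^2$ increases on $[0,1/10]$,
$$b^2(\psi_0''-\psi'')=2v-2bv'\le3v-10v^2\le\frac{r^2(3-r^2)}{10}\le\frac{r^2(2-r)}4\le-\frac14b^2\psi''.$$
Thus $\psi_0''\le\frac34\psi''$.

(ii), (iii) Put $y=(r-r_a)/(1-r_a)$. The numbers $1-y$ and $1-y/r$ are non-negative, and their product is $a$. So their sum is at least $2\sqrt a$, and $\sqrt a$ lies between them. This means that
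$$y^2/r\le\eta^2,\qquad r\eta\le|y|\le\eta.$$
Summing the series for $X$, and using $a-1=y^2/r-y-y/r$ in $D$, we find
$$X=-\log\Big(1-\frac{y^2}r\Big),\qquad D=2\big(-\log(1-y)-y\big)+\frac{2y^2}{1+r}.$$
If $a\le1$, then $0\le y\le r$. Hence $X\le y^2/r+\sum_{k\ge2}y^k/k\le\eta^2+D/2$, and $D\ge2y^2$.

If $1\le a\le2$, then $y\le0$ and $\eta\le\sqrt2-1$. Hence
$$X\le\frac{\eta^2}{1-\eta^2}\le1.21\,\eta^2,\qquad D\ge\frac{y^2}{1+|y|}+y^2\ge1.7\,y^2.\qquad∎$$

**Theorem 3.** *Let $0<p\le1$ and $n\ge3$. For every two-dimensional subspace $E$ of $\mathbb R^n$,*
$$\mathrm{Vol}_{n-2}(B_p^n\cap E^\perp)\ge\mathrm{Vol}_{n-2}(B_p^n\cap E_n^\perp),$$
*with equality if and only if $E$ is regular.*

*Proof.* By Remark 2 we may assume that $n\ge5$. We show that, for every fixed $\beta>0$, the inner integral in (5) is minimal exactly for regular systems. Replacing $\nu$ in (8) by a dilate, we write this integral as $\int e^Fdm$, where
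$$F(w)=-\sum_j\int\log(1+a_jb|w-z_j|^2)\,d\nu(b).$$

*Step 1. Linearization.* Let $F_0$ correspond to $a_j=1$, $z_j=\omega^j$. By (6), $e^{F_0(w)}$ is proportional to $W(w^n)$, where $W$ is the probability density on $\mathbb T$ given by
$$W(w)=C\exp\Big(-\int\log\Big(1+\frac{r^n|1-w|^2}{(1-r^n)^2}\Big)d\nu(b)\Big).$$
The mass of $\nu$ is at most $1$. So, as a function of $t=|1-w|^2$, this expression has argument in $[-\pi,0]$ when $\operatorname{Im}t>0$. By Lemma 2, $W=\int P_\rho\,d\lambda(\rho)$ with a probability measure $\lambda\ne\delta_0$.

Since $\varphi$ preserves $m$, Jensen's inequality gives
$$\log\int e^Fdm\ge\int F\,W(\varphi)\,dm-\int W\log W\,dm.$$
This is an equality for $F=F_0$, $\varphi=w^n$. Put
$$\Psi_j(a)=\iint\psi_j(ab)\,d\lambda(\rho)\,d\nu(b),\qquad j=0,1,\dots,n.$$
It suffices to prove that, for every non-regular system,
$$\sum_{j=1}^n\Psi_j(a_j)<n\Psi_0(1).\tag{11}$$
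If all $a_j=1$, this follows from (9) and Theorem 1. So we assume that some $a_j\ne1$.

*Step 2. An estimate for $\lambda$.* We show that
$$\varepsilon:=\int\frac\rho{1+\rho}\,d\lambda\le\min\Big(\frac12,\ \int r^nd\nu\Big).\tag{12}$$
Only the second bound needs a proof. Let $\bar\rho=\int\rho\,d\lambda=\int\cos\theta\,W(e^{i\theta})\,dm$. Integrating by parts, and writing $s=r^n$, we get
$$\bar\rho=\iiint\frac{2s\sin^2\theta}{|1-se^{i\theta}|^2}P_\rho(e^{i\theta})\,dm\,d\lambda\,d\nu=\iint\frac{s(1-\rho^2)}{1-s\rho}\,d\lambda\,d\nu\le(1+\bar\rho)\int r^nd\nu.$$
Here we used $\sin\theta/|1-se^{i\theta}|^2=\sum_{k\ge1}s^{k-1}\sin k\theta$. By concavity, $\varepsilon\le\bar\rho/(1+\bar\rho)$, and (12) follows.

*Step 3. Weights not exceeding $2$.* For $a\in[0,2]$, $a\ne1$, we have
$$\varepsilon\int X(a,b)\,d\nu<\frac34\int D(a,b)\,d\nu.$$
Indeed, use (12), Lemma 7 and $\nu(0,\infty)\le1$. For $a<1$ the left-hand side is at most $\frac14\int D\,d\nu+\eta^2\int r^nd\nu$, and $\eta^2\int r^nd\nu<\frac12\int D\,d\nu$. For $a>1$ it is at most $1.21\,\eta^2\int r^2d\nu$, and $1.21<\frac34\cdot1.7$.

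By Lemma 7(i),
$$\Psi_0(a)\le\Psi_0(1)+(a-1)\Psi_0'(1)-\frac34\int D(a,b)\,d\nu.$$
Applying Lemma 6 to the numbers $a_j^*=\min(a_j,2)$, we obtain
$$\sum_j\Psi_j(a_j^*)<n\Psi_0(1)+\Psi_0'(1)\sum_j(a_j^*-1).\tag{13}$$

*Step 4. Large weights.* We claim that $\Psi_j'(2)\le\Psi_0'(1)$. Let
$$\chi_b(w)=\frac{b|w-z_j|^2}{1+b|w-z_j|^2}.$$
The mean of $\chi_b$ is $1-\kappa=b\psi'(b)\ge r$. Its maximum $1-\kappa^2$ exceeds the mean by at most $1/4$.

Since $P_\rho\ge(1-\rho)/(1+\rho)$, the measure $W(\varphi)\,dm$ is the sum of $(1-2\varepsilon)m$ and a positive measure of mass $2\varepsilon$. Hence
$$\int\chi_{2b}W(\varphi)\,dm\le\int\chi_{2b}\,dm+\frac\varepsilon2.$$
Moreover, $\frac12\chi_{2b}=\chi_b/(1+\chi_b)\le\chi_b-\frac12\chi_b^2$ and $\int\chi_b^2dm\ge r^2$. By (12) and Lemma 7(i),
$$\Psi_j'(2)=\frac12\iint\chi_{2b}W(\varphi)\,dm\,d\nu\le\int\Big(b\psi'(b)-\frac{r^2}2\Big)d\nu+\frac\varepsilon4\le\int\Big(b\psi'(b)-\frac{r^2}4\Big)d\nu\le\Psi_0'(1).$$

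Since $\Psi_j$ is concave, $\Psi_j(a_j)\le\Psi_j(a_j^*)+(a_j-a_j^*)\Psi_0'(1)$. Together with (13) and $\sum a_j=n$, this gives (11). ∎

**Example 1.** For $p=1$ we have $\gamma_1(x)=2/(1+x^2)$. By (5) and (6), the minimal volume of a central section of codimension two of the cross-polytope $B_1^n$ is
$$\frac{2^{n-1}n}{\pi(n-2)!}\int_0^1\frac{(1+r)(1-r)^{2n-3}}{1-r^{2n}}\,dr.$$

## 6. Sections of codimension two for $1<p<2$

For $p>1$ the function $\gamma_p$ is entire and has non-real zeros, so the representation (8) fails. We use these zeros to estimate the Fourier coefficients
$$f_k(\beta)=\int f(\beta|1-w|^2)w^{-k}dm(w).$$
They are real-analytic functions of $\beta\ge0$, and $f_{-k}=f_k$. In this section $c$ and $C$ denote positive constants which do not depend on $n$, $k$ or the plane $E$.

By (3), $f$ decreases and $f''>0$. The derivatives $f',f'',f'''$ are bounded on $[0,\infty)$, because they are polynomials in the quantities $\mathbb EY^le^{-tY}/\mathbb Ee^{-tY}\le\mathbb EY^l<\infty$.

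**Lemma 8.** *Let $1<p<2$. There is a continuous function $q:[0,\infty)\to[0,1)$, vanishing only at $0$, with the following properties.*

*(i) For every $\beta_1>0$ and every sufficiently small $\eta>0$, there is a constant $C$ such that*
$$|f_k(\beta)|+|\beta f_k'(\beta)|\le C(q(\beta)+\eta)^k,\qquad 0\le\beta\le\beta_1,\quad k\ge1.$$

*(ii) Every open interval in $(0,\infty)$ contains a segment $I$ such that $\int_If_k^2q^{-2k}d\beta\ge ck^{-2}$ for all $k\ge1$.*

*Proof.* The function $\gamma_p(\sqrt t)$ is entire of finite order, is positive on the real line, and decays like a power as $t\to+\infty$. By Hadamard's theorem it has zeros, and they are not real.

For a zero $\tau$ and $\beta>0$, let $r_\tau(\beta)$ be the solution of $\beta(2-w-1/w)=\tau$ in the unit disc. Then
$$|r_\tau|+|r_\tau|^{-1}=\frac{|\tau|+|\tau-4\beta|}{2\beta}.$$
Put $q=\max_\tau|r_\tau|$ and $q(0)=0$. For bounded $\beta$ only finitely many zeros compete in this maximum, so $q$ is continuous.

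The map $w\mapsto\beta(2-w-1/w)$ takes the annulus $q<|w|<1/q$ onto the interior of an ellipse containing no zeros, and $f$ is analytic there. Cauchy's estimates on the circle $|w|=q+\eta$ and compactness give (i).

If two zeros are neither equal nor conjugate, the corresponding real-analytic functions $|\tau|+|\tau-4\beta|$ are different. So we can choose $I$ on which the maximum is attained only by one fixed pair $\tau,\bar\tau$, of multiplicity $d$.

The argument of $r_\tau(\beta)$ is analytic. It is not constant, since it tends to $\arg(-1/\tau)\neq0$ as $\beta\to0$ and to $0$ as $\beta\to\infty$. Shrinking $I$, we may assume that its derivative does not vanish on $I$.

Subtracting $d\log(1-t/\tau)+d\log(1-t/\bar\tau)$ from $f$, we obtain a function analytic in a larger ellipse. Hence, for some $\vartheta<1$,
$$f_k=-\frac{2d}k\operatorname{Re}r_\tau^k+O\big((\vartheta q)^k\big)\quad\text{uniformly on }I.$$
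By the Riemann-Lebesgue lemma, $k^2\int_If_k^2q^{-2k}d\beta\to2d^2|I|$.

Finally, no $f_k$ vanishes identically. Indeed, for $l\ge k$ its $l$-th Taylor coefficient is $(-1)^k\binom{2l}{l-k}f^{(l)}(0)/l!$, and $f$ is not a polynomial. This proves (ii). ∎

**Theorem 4.** *For every $1<p<2$ there exists $n_0(p)$ such that, for all $n\ge n_0(p)$ and every two-dimensional subspace $E$ of $\mathbb R^n$,*
$$\mathrm{Vol}_{n-2}(B_p^n\cap E^\perp)\ge\mathrm{Vol}_{n-2}(B_p^n\cap E_n^\perp),$$
*with equality if and only if $E$ is regular.*

*Proof.* The function $f_0$ is negative for $\beta>0$ and tends to $-\infty$. So $\Lambda=\max_\beta q^2e^{f_0}$ is attained at some $\beta>0$, and at that point $qe^{f_0}>\Lambda$. Choose $I$ as in Lemma 8(ii) and numbers $\Lambda_1>\Lambda_2>\Lambda$ so that $qe^{f_0}\ge\Lambda_1$ on $I$.

We measure the distance from a regular system by
$$M=\max_{1\le k\le n/2}\Big|\sum_jz_j^k\Big|,\qquad A=\sum_j(a_j-1)^2.$$
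Rotate the points so that the polynomial $\prod(z-z_j)$ has constant term $-1$. Its coefficients satisfy $|e_k|=|e_{n-k}|$. If $M\le1$, Newton's identities give, by induction, $|e_k|\le M$ for $1\le k\le n/2$. Therefore $|z_j^n-1|\le nM$, and this is trivially true also when $M>1$. Hence the argument $\phi_j$ of $z_j$, reduced modulo $2\pi/n$ to $[-\pi/n,\pi/n]$, satisfies
$$|\phi_j|\le2M.\tag{14}$$
Also, $M=A=0$ only for regular systems.

Let $F(\beta,w)$ be the exponent in (5). The exponent for the roots of unity is
$$F_0=n\sum_{l\in\mathbb Z}f_{nl}(\beta)w^{nl}.$$
Put $\delta=F-F_0$. Then $\iint e^F-\iint e^{F_0}=S_1+S_2$, where
$$S_1=\iint e^{F_0}(e^\delta-1-\delta)\,dm\,d\beta,\qquad S_2=\iint e^{F_0}\delta\,dm\,d\beta.$$
From now on $n$ is assumed to be large.

*Estimate of $S_1$.* The integrand is non-negative, so we may restrict the integral to $\beta\in I$. There $F_0\ge nf_0-1$ by Lemma 8(i). Also $|\delta|\le Cn$, whence $e^\delta-1-\delta\ge c\delta^2/n$.

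Let $k\le n/2$ be an index at which $M$ is attained. The $k$-th Fourier coefficient of $\delta$ is $\sum_jf_k(\beta a_j)\bar z_j^k$. Since $f'$ is bounded, it differs from $f_k(\beta)\sum_j\bar z_j^k$ by at most $C\sqrt{nA}$. Thus
$$\int\delta^2dm\ge\tfrac12f_k^2M^2-CnA.$$
On $I$ we have $e^{nf_0}q^{2k}\ge\Lambda_1^n$ and $e^{nf_0}\le e^{-cn}$. By Lemma 8(ii),
$$S_1\ge cn^{-3}\Lambda_1^nM^2-Ce^{-cn}A.\tag{15}$$

*Estimate of $S_2$.* The function
$$\Theta(a,\phi)=\iint e^{F_0}f(\beta a|w-e^{i\phi}|^2)\,dm\,d\beta$$
is even and $2\pi/n$-periodic in $\phi$, and
$$S_2=\sum_j\big(\Theta(a_j,\phi_j)-\Theta(1,0)\big).$$
For $\beta\le1/n$ and $0\le a\le n$, we have $F_0\ge-C$ and $f''(\beta a|w-e^{i\phi}|^2)\ge c$. Since $f''>0$ everywhere, it follows that $\Theta_{aa}\ge cn^{-3}$ for $0\le a\le n$.

Next we show that
$$|\Theta_{\phi\phi}(1,\phi)|+|\Theta_{a\phi\phi}(1,\phi)|\le C\Lambda_2^n.\tag{16}$$
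Choose $\beta_1$ with $e^{f(\beta_1)/2}\le\Lambda$. For each $w$, at least half of the roots of unity satisfy $|w-\omega^j|\ge1$. So, for $\beta\ge\beta_1$,
$$e^{F_0}\le e^{nf(\beta)/2}\le\Lambda^{n-10}e^{5f(\beta)}\le C\Lambda^n(1+\beta)^{-5}.$$
The derivatives of $f(\beta a|w-e^{i\phi}|^2)$ that occur in (16) are $O((1+\beta)^3)$. Hence these $\beta$ contribute at most $C\Lambda^n$.

For $\beta\le\beta_1$, the inner integral in $\Theta$ is $\sum_l\epsilon_l(\beta)f_{nl}(a\beta)e^{inl\phi}$, where $\epsilon_l$ is the $nl$-th Fourier coefficient of $e^{F_0}$. By Lemma 8(i), for $l\ne0$,
$$|\epsilon_l|\le\sup_w|e^{F_0}-e^{nf_0}|\le Cne^{nf_0}(q+\eta)^n.$$
Using Lemma 8(i) once more, we see that these $\beta$ contribute at most
$$Cn^3\max_{\beta\le\beta_1}\big(e^{f_0}(q+\eta)^2\big)^n.$$
This is at most $C\Lambda_2^n$ if $\eta$ is chosen small enough, and (16) is proved.

By Taylor's formula and evenness in $\phi$,
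$$\Theta(a,\phi)-\Theta(1,0)\ge(a-1)\Theta_a(1,0)+cn^{-3}(a-1)^2-C\Lambda_2^n(1+|a-1|)\phi^2.$$
Summing over $j$, and using $\sum a_j=n$ and (14), we get
$$S_2\ge cn^{-3}A-Cn\Lambda_2^nM^2.\tag{17}$$

Since $\Lambda_1>\Lambda_2$, the estimates (15) and (17) give, for all large $n$,
$$S_1+S_2\ge cn^{-3}(\Lambda_1^nM^2+A).$$
The theorem now follows from (5). ∎
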